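# A maximum principle for the rigidity of equilibrium states along unstable leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco and Rodriguez-Hertz showed that, for a topologically mixing metric Anosov flow, the equilibrium state of a Hölder potential is determined among all probability measures by its conditionals on strong unstable leaves. We prove this by maximizing an integral over the compact set of measures with these conditionals. The proof, including the construction of the leaf measures, uses no symbolic dynamics, no Ruelle–Perron–Frobenius theorem and no prior knowledge of the equilibrium state.

## 1. Introduction

Let $(f_t)$ be a topologically mixing metric Anosov flow on a compact metric space $(M,d)$, with strong unstable leaves $W^u(x)$. Let $\varphi:M\to\mathbb R$ be Hölder. We write $m(h)=\int h\,dm$, and $\operatorname{ent}(m)$ for the entropy of $f_1$. The pressure $P(\varphi)$ is the supremum of $\operatorname{ent}(m)+m(\varphi)$ over flow-invariant probabilities. An *equilibrium state* is a maximizer.

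Let $m$ be any Borel probability. A countably generated Borel partition $\xi$ is *adapted* for $m$ if $f_1$ maps atoms to unions of atoms and, for $m$-a.e. $x$, the atom $\xi(x)$ is a relatively compact neighbourhood of $x$ in $W^u(x)$. It is *exhausting* if, for $m$-a.e. $x$, each compact subset of $W^u(x)$ lies in $(f_n\xi)(x)$ for all large $n$. Given measures $\nu_x$ on $W^u(x)$, consider the following condition on the conditional measures of $m$:
$$m^\xi_x=\frac{\nu_x|_{\xi(x)}}{\nu_x(\xi(x))}\qquad\text{for $m$-a.e. }x.\tag{$*$}$$

**Theorem.** *There is a family $(\nu_x)_{x\in M}$, with $\nu_x$ a fully supported Radon measure on $W^u(x)$, such that the following are equivalent for every Borel probability $m$, invariant or not.*

* (a) *$m$ is the unique equilibrium state of $\varphi$.*
* (b) *$(*)$ holds for every adapted partition.*
* (c) *$(*)$ holds for $\xi,f_1\xi,f_2\xi,\dots$, for some exhausting adapted partition $\xi$.*
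* (d) *In every box (§2), the conditionals of $m$ on unstable plaques are the normalized restrictions of the $\nu_x$.*

**The reading of the hypothesis.** The implication (b)⇒(a) is the Main Theorem of Carrasco and Rodriguez-Hertz [CR1]. They word the hypothesis with one partition. Their Remark 2.3 then asserts it for all adapted partitions, and their proof uses a sequence of ever coarser ones.

With literally one partition, the statement can hold only vacuously, whatever the family. Indeed, suppose that the equilibrium state $\mu$ satisfies $(*)$ for $\xi$. It is not carried by one atom, since invariance and backward contraction would then make it a point mass. So some union of atoms $X$ has $0<\mu(X)<1$. The probability proportional to $(1+1_X)\mu$ differs from $\mu$, but has the same null sets and the same conditionals. One partition does suffice when $m$ is $f_1$-invariant (§6).

**Previous proofs.** For $\varphi=0$ the theorem is the unique ergodicity of the horocycle foliation, due to Furstenberg, Marcus [Mc] and Bowen–Marcus [BM]. Coudène [Co] gave a short proof for horocycle flows, using that the invariant measure is mixing.

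For Hölder potentials, versions for transverse measures are due to Babillot–Ledrappier [BL], Schapira [Sc] and Paulin–Pollicott–Schapira [PPS, §10.3]. The first uses symbolic dynamics. The other two treat geodesic flows and use mixing of the Gibbs measure. Mixing is also used in [CR2], which treats $C^2$ flows with one-dimensional unstable leaves.

The only proof I know in the present generality is [CR1]. It quotes a Hölder Markov coding, the Ruelle–Perron–Frobenius theorem, Haydn's leaf measures [Ha] and a disintegration theorem. It then proves convergence of Marcus's averages by cutting long leaves into pieces and estimating the proportion that falls in each cylinder. Hölder codings of metric Anosov flows have been established only under additional regularity assumptions [CLT, DT].

**What is new.** We keep Marcus's observation that leaf averages are equicontinuous, but take the extremum over *measures* rather than over points. This is Proposition 3. It needs no estimate of proportions, and mixing of the equilibrium state comes out as a consequence.

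The whole rigidity argument is §3. Sections 4 and 5 prove directly what [CR1] imports, and §6 translates between boxes and partitions. Besides the local product structure and basic measure theory, we quote only the variational principle and Birkhoff's theorem.

## 2. Setting

A continuous flow is *metric Anosov* [Po, BCLS, CR1] if it has invariant laminations $\mathcal W^s,\mathcal W^u$, transverse to the flow, with two properties. Their plaques contract exponentially in forward and backward time respectively. Each of them forms a local product with the flow saturation of the other; these saturations are denoted $\mathcal W^{cs},\mathcal W^{cu}$.

Write $M^u$ and $M^{cs}$ for $M$ with the leaf topologies of $\mathcal W^u$ and $\mathcal W^{cs}$. Let $d_t$, $d^+$, $d^-$ be the suprema of $d(f_sx,f_sy)$ over $0\le s\le t$, over $s\ge0$ and over $s\le 0$. We set $d^-=\infty$ between different unstable leaves. Let $W^u_\varepsilon(x)$ and $W^{cs}_\varepsilon(x)$ be the closed $\varepsilon$-balls for $d^-$ and $d^+$. The letter $C$ denotes constants independent of time.

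We use the definition in the following standard form. There are $r,\kappa>0$ such that:

**(H1)** For $\varepsilon\le r$, the balls $W^u_\varepsilon(x)$ and $W^{cs}_\varepsilon(x)$ form bases of compact neighbourhoods of $x$ in $M^u$ and $M^{cs}$. Also $W^u_r(x)\cap W^{cs}_r(x)=\{x\}$. For each $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon]$ such that
$$d(x,y)\le\delta(\varepsilon)\ \Longrightarrow\ W^u_\varepsilon(x)\cap W^{cs}_\varepsilon(y)\ne\emptyset .$$

**(H2)** If $y\in W^u_r(x)$, then $d^-(f_{-t}x,f_{-t}y)\le Ce^{-\kappa t}$ for $t\geq0$. The same holds on any compact subset of a leaf, with $C$ depending on the subset. If $y\in W^{cs}_r(x)$, then $d(f_{t+\tau}x,f_ty)\le Ce^{-\kappa t}$ for $t\ge0$, where $\tau=\tau(x,y)$ is bounded and tends to $0$ uniformly with $d^+(x,y)$.

**(H3)** A *box* $B=U\times V$ is a small open product neighbourhood, relatively compact in a product chart, or the image of one under some $f_t$. Its *plaques* $U\times\{v\}$ are open, relatively compact subsets of unstable leaves, and they contract as in (H2), uniformly in $v$. The sets $\{u\}\times V$ lie in leaves of $\mathcal W^{cs}$, and
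$$\sup_{u\in U} d^+\big((u,v),(u,v')\big)\to0\quad\text{as }v'\to v.\tag{1}$$
If $L\subset B$ is compact and $\varepsilon$ is small, then $W^u_\varepsilon(x)$ lies in a plaque of $B$ for every $x\in L$.

In particular, if finitely many boxes $B_i$ cover $M$, then every compact subset of a leaf lies in a plaque of some $f_nB_i$.

Put $S_t(x)=\int_0^t\varphi(f_sx)\,ds$ and $\varepsilon_0=\delta(r/2)$.

**Lemma 1.**

* (i) *Given $\varepsilon>0$ and a nonempty open $O\subset M$, for all large $t$ every set $f_tW^u_\varepsilon(x)$ meets $O$. Hence all unstable leaves are dense.*
* (ii) *$\sup_{t\ge0}|S_t(x)-S_t(y)|\to0$ uniformly as $d^+(x,y)\to0$.*
* (iii) *If $d_t(x,y)\le\varepsilon_0$, then $|S_t(x)-S_t(y)|\le C$.*

*Proof.* (i) Shrinking $\varepsilon$, choose a nonempty open $O'$ whose closed $\varepsilon$-neighbourhood lies in $O$. By mixing and compactness, $f_{-t}O'$ is $\delta(\varepsilon)$-dense for all large $t$. So there are $y\in f_{-t}O'$ and $z\in W^u_\varepsilon(x)\cap W^{cs}_\varepsilon(y)$. Then $f_tz\in O$.

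(ii) For $y\in W^{cs}_r(x)$,
$$|S_t(x)-S_t(y)|\le2|\tau|\,\|\varphi\|_\infty+\int_0^\infty|\varphi(f_{s+\tau}x)-\varphi(f_sy)|\,ds .$$
The integrand decays exponentially, by (H2) and Hölder continuity, and it tends to $0$ uniformly with $d^+(x,y)$. So the right side is bounded and tends to $0$.

(iii) Take $z\in W^u_{r/2}(x)\cap W^{cs}_{r/2}(y)$. Then $f_tz\in W^u_r(f_tx)$, so (H2) bounds $|S_t(x)-S_t(z)|$. The last display bounds $|S_t(z)-S_t(y)|$. ∎

## 3. Rigidity

Let $(\nu_x)$ be any family of fully supported Radon measures on the leaves $W^u(x)$ with the following two properties.

**(N1)** $\nu_y$ is proportional to $\nu_x$ for $y\in W^u(x)$, and $(f_t)_*\nu_x$ is proportional to $\nu_{f_tx}$.

**(N2)** In a box $U\times V$, let $p_v$ be the normalized restriction of these measures to $U\times\{v\}$, viewed as a probability on $U$. Then $v\mapsto p_v$ is continuous in total variation.

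For a box $B$, put $E_B\psi(u,v)=\int\psi(\cdot,v)\,dp_v$ on $B$, and $E_B\psi=0$ off $B$. Let $\mathcal G$ be the set of probabilities satisfying (d), that is,
$$m(\psi)=m(E_B\psi)\qquad\text{for all boxes $B$ and all }\psi\in C_c(B).$$
Call $\psi\in C_c(B)$ *balanced* if $E_B\psi=0$.

**Lemma 2.**

* (i) *A probability lies in $\mathcal G$ if and only if it annihilates all balanced functions. Hence $\mathcal G$ is weak-$*$ compact and invariant under the flow.*
* (ii) *Every $m\in\mathcal G$ has full support.*
* (iii) *Let $0\le g\in C_c(W^u(x))$ with $\nu_x(g)=1$. Every limit point of $(f_t)_*(g\nu_x)$ as $t\to+\infty$ lies in $\mathcal G$.*

*Proof.* (i) Necessity is clear. Conversely, for $\psi,\chi\in C_c(B)$ the function $\psi E_B\chi-\chi E_B\psi$ is balanced. So $m(\psi E_B\chi)=m(\chi E_B\psi)$, and we let $\chi\uparrow1_B$. Invariance holds because, by (N1), the flow preserves the class of balanced functions.

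(ii) Let $(u,v)\in\operatorname{supp}m$. For open sets $U'\neq\emptyset$ and $V'\ni v$,
$$m(U'\times V')=\int_{U\times V'}p_{v'}(U')\,dm(u',v')>0 .$$
So the support contains every plaque that it meets. Hence it contains a leaf, and leaves are dense.

(iii) This is the argument of Pesin and Sinai [PS]. Let $\psi$ be balanced in $B$. Then $\psi\circ f_t$ has zero $\nu_x$-integral on each plaque $A\subset W^u(x)$ of the box $f_{-t}B$. The $d^-$-diameters of these plaques tend to $0$ uniformly. So for large $t$, those that meet $\operatorname{supp}g$ lie in a fixed compact $K\subset W^u(x)$, and
$$|\nu_x(g\cdot\psi\circ f_t)|\le\|\psi\|_\infty\,\nu_x(K)\,\sup_A\operatorname{osc}_Ag\longrightarrow0 .$$
Now apply (i). ∎

**Proposition 3.** *$\mathcal G$ consists of a single measure $\mu$.*

*Proof.* By Lemma 2, $\mathcal G$ is nonempty and compact. Let $h\in C(M)$, and let $m_0$ maximize $m(h)$ over $\mathcal G$. Subtracting a constant, assume $m_0(h)=0$. We show that $m(h)=0$ for every $m\in\mathcal G$.

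Take a finite partition of unity $\rho_i\in C_c(B_i)$, where the $B_i$ are boxes, and put
$$R_t=\sum_iE_{B_i}(\rho_i\cdot h\circ f_t).$$
Since $\mathcal G$ is invariant,
$$m(h)=\big((f_{-t})_*m\big)(R_t)\qquad\text{for all }m\in\mathcal G.\tag{2}$$

On $B_i$, the $i$-th summand of $R_t$ is a function of $v$ alone. It is bounded by $\|h\|_\infty$ and supported in a fixed compact set of values of $v$. By (1) and (N2), these functions are equicontinuous for $t\ge0$. So we can choose $t_n\to\infty$ such that the summands converge uniformly to functions $G_i$, and $m_n=(f_{-t_n})_*m_0$ converges to some $m_\infty\in\mathcal G$.

By Lemma 2(iii), each value of $G_i$ is a nonnegative multiple of $m(h)$ for some $m\in\mathcal G$. Hence $G_i\le0$. Also, $G_i$ is continuous on the open set $B_i$ and zero elsewhere. So $G=\sum G_i$ is nonpositive and upper semicontinuous. By (2),
$$m_\infty(G)\ge\limsup_n m_n(G)=\lim_n m_n(R_{t_n})=m_0(h)=0 .$$
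Thus the open set $\{G<0\}$ is $m_\infty$-null. Since $m_\infty$ has full support, this set is empty.

So $R_{t_n}\to0$ uniformly, and (2) gives $m(h)=0$ for every $m\in\mathcal G$. ∎

The measure $\mu$ is invariant because $\mathcal G$ is. It is also mixing. Indeed, for $\psi\in C_c(B)$ and $h\in C(M)$, Lemma 2(iii) gives $E_B(\psi\cdot h\circ f_t)\to\mu(h)E_B\psi$ pointwise. Integrating gives $\mu(\psi\cdot h\circ f_t)\to\mu(\psi)\mu(h)$.

## 4. The leaf measures

Such measures go back to Margulis [Mg] and Haydn [Ha]; see [Cl, Bu] for other constructions without coding. We count orbit segments from an unstable leaf to a transversal, and average in the manner of Patterson [Pa].

For compact $K\subset M^u$ and $Q\subset M^{cs}$, and $t\ge0$, put
$$Y_t(K,Q)=K\cap f_{-t}Q,\qquad Z_t(K,Q)=\sum_{y\in Y_t(K,Q)}e^{S_t(y)}.$$

**Lemma 4.**

* (i) *There is $N=N(K,Q)$ such that any set of $d_t$-diameter at most $r$ contains at most $N$ points of $Y_t(K,Q)$.*
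* (ii) *For each $\varepsilon\le r$ there are $K,Q$ such that $Y_t(K,Q)$ is $\varepsilon$-dense in $(M,d_t)$ for all $t\ge0$.*

*Proof.* (i) Cut $K$ and $Q$ into finitely many pieces of diameter at most $r$, for $d^-$ and $d^+$ respectively. Suppose that $d_t(y,y')\le r$, that $y,y'$ lie in one piece of $K$, and that $f_ty,f_ty'$ lie in one piece of $Q$. Then $y'\in W^u_r(y)\cap W^{cs}_r(y)$, so $y'=y$.

(ii) Let $\gamma=\delta(\varepsilon/2)/2$ and let $F$ be a finite $\delta(\gamma)$-dense set. Put $K=\bigcup_{a\in F}W^u_\varepsilon(a)$ and $Q=\bigcup_{a\in F}W^{cs}_\varepsilon(a)$. Given $x$, choose $a,b\in F$ within $\delta(\gamma)$ of $x$ and $f_tx$ respectively.

Take $x'\in W^u_\gamma(a)\cap W^{cs}_\gamma(x)$. Since $d(f_tx',b)\le2\gamma$, there is $z\in W^u_{\varepsilon/2}(f_tx')\cap W^{cs}_{\varepsilon/2}(b)$. Then $f_{-t}z\in Y_t(K,Q)$ and $d_t(x,f_{-t}z)\le\varepsilon$. ∎

Let $K_0,Q_0$ be given by (ii) for $\varepsilon_0$, and write $Y_t,Z_t$ for the corresponding sets and sums. Then
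$$Z_t(K,Q)\le C_{K,Q}\,Z_t,\qquad Z_{s+t}\le CZ_sZ_t.\tag{3}$$
For the first inequality, send each point of $Y_t(K,Q)$ to a point of $Y_t$ within $d_t$-distance $\varepsilon_0$. For the second, approximate $y\in Y_{s+t}$ and $f_sy$ in the same way by points of $Y_s$ and $Y_t$. Lemma 4(i) bounds the multiplicities of these maps, and Lemma 1(iii) compares the weights.

The function $Z_t$ is locally bounded, and $Z_t\ge e^{-t\|\varphi\|_\infty}$. By subadditivity, $P=\lim\frac1t\log Z_t$ exists and is finite, and
$$e^{Pt}\le CZ_t .\tag{4}$$
Hence $\Pi(s)=\int_0^\infty e^{-st}Z_t\,dt$ is finite for $s>P$ and tends to $\infty$ as $s\downarrow P$. (Our sums are Borel in $t$, being sums over the finite fibres of a closed subset of $K\times[0,\infty)$.)

Fix $\beta\in C_c(M^{cs})$ with $\beta\ge1_{Q_0}$. For $g\in C_c(M^u)$ put
$$\lambda_t(g)=\sum_yg(y)\,e^{S_t(y)}\beta(f_ty),\qquad
\lambda(g)=\lim_{s\downarrow P}\frac1{\Pi(s)}\int_0^\infty e^{-st}\lambda_t(g)\,dt .$$
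The quotient is bounded by (3), and the limit is taken along a fixed ultrafilter. The positive functional $\lambda$ defines a Radon measure on every leaf, and $\lambda(K_0)\ge1$. It has three further properties.

*Scaling.* We have $\lambda_t\big((e^{S_\tau}g)\circ f_{-\tau}\big)=\lambda_{t+\tau}(g)$ for $\tau\ge0$. Since $\Pi(s)\to\infty$, it follows that $\lambda\big((e^{S_\tau}g)\circ f_{-\tau}\big)=e^{P\tau}\lambda(g)$. That is,
$$\lambda(f_\tau A)=\int_Ae^{P\tau-S_\tau}\,d\lambda.\tag{5}$$

*Continuity.* In a box $U\times V$, take $g\in C_c(U)$ with $|g|\le1$, and let $g_v$ be its copy on the plaque $U\times\{v\}$. Let $K$ be the closure of this plaque in its leaf. Let $Q$ be a compact neighbourhood of $\operatorname{supp}\beta$ in $M^{cs}$.

Compare the terms at $(u,v)$ and $(u,v')$, using (1), Lemma 1(ii) and the uniform continuity of $\beta$ for $d^+$. This gives
$$|\lambda_t(g_v)-\lambda_t(g_{v'})|\le o(1)\,Z_t(K,Q)\qquad\text{as }v'\to v,$$
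uniformly in $t$ and $g$. By (3), the restriction of $\lambda$ to $U\times\{v\}$ is therefore continuous in $v$ in total variation.

*Full support.* By continuity and $\lambda\neq0$, there is a box all of whose plaques have positive measure. By Lemma 1(i) and the contraction of plaques, $f_tW^u_{2\varepsilon}(x)$ contains one of these plaques for large $t$. So $\lambda(W^u_{2\varepsilon}(x))>0$ by (5).

Now define, on $W^u(x)$,
$$d\nu_x(y)=\Delta(x,y)\,d\lambda(y),\qquad
\Delta(x,y)=\exp\int_0^\infty\big(\varphi(f_{-t}y)-\varphi(f_{-t}x)\big)\,dt .$$
We have $\Delta(x,z)=\Delta(x,y)\Delta(y,z)$ and $\Delta(f_tx,f_ty)=e^{S_t(y)-S_t(x)}\Delta(x,y)$. Together with (5), these give (N1), with
$$\nu_x(A)=e^{S_t(x)-Pt}\,\nu_{f_tx}(f_tA).\tag{6}$$
The integral defining $\Delta$ converges uniformly over the plaques of a box. So $\log\Delta((u_0,v),(u,v))$ is bounded, and is continuous in $v$ uniformly in $u_0,u$. With the continuity of $\lambda$, this gives (N2).

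## 5. The measure $\mu$ is the equilibrium state

Let $\mu$ be the measure given by Proposition 3 for this family.

The variational principle [W, Theorem 9.10], applied to $f_1$ and $S_1$, gives
$$P(\varphi)\le\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log\inf_Y\sum_{y\in Y}e^{S_n(y)},$$
where $Y$ ranges over the $\varepsilon$-dense subsets of $(M,d_n)$. So Lemma 4(ii) and (3) give
$$P(\varphi)\le P.\tag{7}$$

For the reverse inequality we use a Gibbs bound, as in Bowen [Bo]. By §4, $M$ has finite covers by arbitrarily small boxes in which the $\nu_y$-measure of the plaque through $y$ is bounded away from $0$ and $\infty$. Take one such cover, and fix $\varepsilon\le\varepsilon_0$ so that every $W^u_\varepsilon(y)$ lies in one of its plaques. Take a second such cover, whose plaques have $d^-$-diameter at most $\varepsilon$.

The two covers show that $\nu_y(W^u_\varepsilon(y))$ is bounded away from $\infty$ and $0$. By (6), the sets $D_t(y)=f_{-t}W^u_\varepsilon(f_ty)$ satisfy
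$$C^{-1}e^{S_t(y)-Pt}\le\nu_y(D_t(y))\le Ce^{S_t(y)-Pt}.\tag{8}$$

Let $\alpha$ be a finite Borel partition, each cell of which has $d_1$-diameter at most $\varepsilon$ and lies in a box of the second cover. Let $A$ be the cell of $\alpha_n=\bigvee_{j=0}^{n-1}f_{-j}\alpha$ containing $x$. For $y\in A$, the plaque through $y$ meets $A$ inside $D_n(y)$. So (8), Lemma 1(iii) and $\mu\in\mathcal G$ give
$$\mu(A)\le Ce^{S_n(x)-Pn}.$$
Taking $-\log$ and integrating in $x$, the entropy of $\alpha_n$ satisfies
$$H_\mu(\alpha_n)\ge nP-n\mu(\varphi)-\log C .$$
Hence $\operatorname{ent}(\mu)+\mu(\varphi)\ge P$. By (7), $P=P(\varphi)$ and $\mu$ is an equilibrium state.

Uniqueness of the equilibrium state is classical (see [BCLS, §3]), and [CR1] also quotes it. The Appendix gives a short proof without coding. Thus (a)⇔(d).

## 6. Boxes and partitions

The sets $X$ and $X_n$ below are complements of projections of Borel sets, so they are $m$-measurable.

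**(d)⇒(b).** Almost every atom of $\xi$ lies in a plaque of one of the countably many boxes $f_nB_i$. Fix such a box, and let $X$ be the union of the atoms contained in its plaques. On $X$, the partition $\xi$ refines the partition into plaques, and almost every atom has positive measure in its plaque. Conditioning first on the plaque and then on the atom gives $(*)$.

**(b)⇒(c).** We need an exhausting $\xi$ such that every $f_N\xi$, $N\ge0$, is adapted. The construction of Ledrappier and Strelcyn [LS] works without invariance, as follows.

Put $\theta_n=e^{-\kappa n/2}$. For $c\in M$, the function
$$s\mapsto\sum_{n\ge0}m\{x:|d(f_{-n}x,c)-s|\le\theta_n\}$$
has Lebesgue integral at most $2\sum\theta_n<\infty$. So for almost every radius $s$ this sum is finite, and the sphere of radius $s$ about $c$ is null for every $(f_{-n})_*m$.

Cover $M$ by finitely many open balls with such radii, each with closure inside a box. Take the finite partition that they generate, and cut each cell into plaques, using the box of a ball that contains it. Call the result $\eta$, and put $\xi=\bigvee_{n\ge0}f_n\eta$. Then $f_N\xi=\bigvee_{n\ge N}f_n\eta$ becomes coarser as $N$ grows.

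For $m$-a.e. $x$, no $f_{-n}x$ lies on one of the spheres, so each $(f_n\eta)(x)$ is a neighbourhood of $x$ in its leaf. Moreover, Borel–Cantelli and (H3) give $\eta(f_{-n}x)\supset W^u_{\theta_n}(f_{-n}x)$ for all large $n$. By (H2), each compact subset of $W^u(x)$ then lies in $(f_n\eta)(x)$ for all large $n$. Hence every $f_N\xi$ is adapted and $\xi$ is exhausting.

**(c)⇒(d).** Let $\psi$ be balanced in $B$. Let $X_n$ be the union of those plaques of $B$ that lie in a single atom of $f_n\xi$. Each atom meets $X_n$ in a union of whole plaques, so $(*)$ gives $m(\psi1_{X_n})=0$. Since $\xi$ is exhausting, $1_{X_n}\to1_B$ almost everywhere. Hence $m(\psi)=0$, and $m\in\mathcal G$ by Lemma 2(i).

This proves the Theorem. ∎

**Remarks.**

1. If $m$ is $f_1$-invariant, then $(*)$ for one adapted $\xi$ implies (c). It passes to $f_n\xi$ by (N1). Poincaré recurrence to the sets $\{x:W^u_{1/k}(x)\subset\xi(x)\}$ shows that $\xi$ is exhausting.

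2. Our family agrees with that of [CR1] up to normalization. Indeed, let $\nu'$ be any family that is proportional along leaves, is weakly continuous in boxes, and disintegrates $\mu$. For $\psi,\chi\in C_c(B)$, the identity $\nu'(\psi)\nu(\chi)=\nu'(\chi)\nu(\psi)$ holds on $\mu$-almost every plaque. By continuity and full support, it holds on every plaque.

## Appendix. Uniqueness of the equilibrium state without coding

Let $m$ be an equilibrium state, let $h$ be Lipschitz, and put $H_t=\int_0^th\circ f_s\,ds$. We show that $m(h)=\mu(h)$.

Since $\mu$ is mixing, $H_t/t\to\mu(h)$ holds $\mu$-almost everywhere. The set where it holds is a union of leaves of $\mathcal W^{cs}$, so it meets a box in a set $U'\times V$. We have $p_v(U')=1$ for a dense set of $v$, and hence for all $v$ by (N2). So the convergence holds $\lambda$-almost everywhere on every leaf.

Apply (4) and (7) to the potentials $\varphi+ah$ with $|a|\le1$. Their Hölder constants are bounded, so the constant in (4) is uniform in $a$. Since $P(\varphi+ah)\ge P+a\,m(h)$, we get
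$$e^{at\,m(h)}\le C\sum_{y\in Y_t}e^{S_t(y)-Pt}\,e^{aH_t(y)} .$$

The sets $D_t(y)$, $y\in Y_t$, lie in a fixed compact $K\subset M^u$, and they have bounded overlap by Lemma 4(i). On $D_t(y)$, the measures $\nu_y$ and $\lambda$ are uniformly comparable. So (8), with Lemma 1(iii) applied to $h$, gives
$$e^{at\,m(h)}\le C\int_Ke^{aH_t}\,d\lambda .$$

Put $a=b/t$ and let $t\to\infty$. Then $e^{b\,m(h)}\le C\lambda(K)\,e^{b\,\mu(h)}$ for every real $b$. This forces $m(h)=\mu(h)$. ∎
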